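\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\Spt}{\mathcal{S}_+(3,t)}
\newcommand{\eps}{\varepsilon}
\newcommand{\oo}[1]{\mathopen{]}#1\mathclose{[}}

\begin{document}

\title{Fewnomial upper bounds from Wronskians and root loci}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
El Hilany and Tavenas proved that $x^\alpha(1-x)^\beta P-Q$ has at most
$\deg P+\deg Q+2$ roots in $\oo{0,1}$. They deduced a cubic bound on the number
of positive solutions of a bivariate system made of a trinomial and a
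$t$-nomial. We give a short, self-contained proof of both results. In place of
dessins d'enfant, we use the inverse image of two generic rays. This is a
disjoint union of arcs, which we count by their endpoints. Real exponents and
multiple roots are treated directly.
\end{abstract}

\section{Introduction}

By Descartes' rule of signs, a univariate polynomial has fewer positive roots
than it has terms, whatever its degree. Khovanskii~\cite{Kh91} showed that the
number of non-degenerate positive solutions of a square polynomial system is
likewise bounded in terms of its number of monomials, and Bihan and
Sottile~\cite{BS07} lowered his bound considerably. Optimal bounds are known in
only a few cases; see~\cite{S11} for a survey and~\cite{WW26} for recent
progress.

This paper concerns the systems
\begin{equation}\label{eq:sys}
 f(u,v)=g(u,v)=0
\end{equation}
in which $f$ has $t\geq3$ terms and $g$ has three. Coefficients and exponents
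are real. We write $\Spt$ for the largest possible number of isolated positive
solutions of~\eqref{eq:sys}, counted with multiplicity. Li, Rojas and
Wang~\cite{LRW03} obtained $\Spt\leq2^t-2$, as well as the bound $5$ for $t=3$,
which an example of Haas~\cite{H02} attains. By parametrizing the curve $g=0$,
they reduced the question to counting the roots in $I:=\oo{0,1}$ of
\begin{equation}\label{eq:F}
 F(x)=\sum_{i=1}^t c_i\,x^{k_i}(1-x)^{l_i}.
\end{equation}

Koiran, Portier and Tavenas~\cite{KPT15} studied $F$ by means of the
\emph{Wronskian}
\[
 W(f_1,\ldots,f_j):=\det\big(f_i^{(m)}\big)_{1\leq i\leq j,\ 0\leq m\leq j-1},
\]
whose use for counting roots is classical~\cite{PS76,VP75}, and reached the bound
$2t^3/3+5t$. M\"uller and Regensburger~\cite{MR23} brought it down to
$t^3/3-t^2+8t/3-2$. For the multiplicity of a single solution, a quadratic bound
was recently found by Mousseau~\cite{M26}. For $\Spt$, the best bound we know of
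is the following one, due to El Hilany and Tavenas.

\begin{theorem}[\cite{EHT24}]\label{th:system}
 $\Spt\leq t^3/3-3t^2/2+25t/6-3$.
\end{theorem}

Its proof is given in~\S\ref{sec:wronskians}. There we follow the Wronskian
recursion of~\cite{EHT24}, and include a proof of the inequality
from~\cite{VP75} on which it relies. The recursion leads to a function with two
summands, and the real difficulty lies in the next statement.

\begin{theorem}[\cite{EHT24}]\label{th:two}
Let $P,Q\in\R[x]$ be non-zero and let $\alpha,\beta\in\R$. If the function
$x^\alpha(1-x)^\beta P-Q$ is not identically zero, then it has at most
$\deg P+\deg Q+2$ roots in $\oo{0,1}$, counted with multiplicity.
\end{theorem}

To our knowledge, the only existing proof is the one by dessins d'enfant
in~\cite{EHT24}, which builds on~\cite{EH15}. It first perturbs $\alpha$ and
$\beta$ to rational numbers with odd numerators and denominators, so that an odd
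power of $\phi:=x^\alpha(1-x)^\beta P/Q$ is a rational function. The inverse image
of $\RP^1$ under this power is a graph on the sphere. That graph is put in normal
form by two kinds of surgery, and is then analysed by a divisibility argument on
valencies and an induction on its nodes. El Hilany and Tavenas expected that an
analytic proof should also exist.

Our contribution is a direct proof of Theorem~\ref{th:two}, which needs none of
these steps. We regard $\phi$ as a meromorphic function on a slit plane, and pull
back the two rays of arguments $\pm\eps$ for a small $\eps>0$. These rays avoid
the critical values, so their inverse image has no nodes: it is a union of
disjoint arcs, each going from a zero to a pole. A root of $\phi-1$ in $I$ of
multiplicity $\mu$ gives $2\mu$ arcs that can be reached from $I$ without crossing
any other (\S\ref{sec:loci}). Each such arc either ends at a root of $PQ$ off the
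slit, or cuts off a piece of the slit, and these pieces do not overlap within a
half-plane. Counting the two kinds gives the theorem (\S\ref{sec:count}). The only
tools are the local form of holomorphic maps, path lifting, and the Jordan curve
theorem.

The ideas of comparing the roots of $\phi-1$ with the zeros and poles of $\phi$,
and of cutting a half-plane along arcs, are taken from~\cite{EHT24}. Following
curves of constant argument between zeros and poles is the root locus method of
Evans~\cite{E50}, from which we borrow the name. Slit planes are also a standard
setting for counting zeros of Abelian integrals, there by the argument principle;
see for instance~\cite{GI03}.

\section{Proof of Theorem~\ref{th:system}}\label{sec:wronskians}

In this section we assume Theorem~\ref{th:two}. For a real analytic function $h$
on $I$, let $Z(h)$ be its number of roots in $I$, counted with multiplicity. For
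$t\geq2$, put
\[
 B(t):=(t-1)(t-2)+2+\sum_{j=1}^{t-2}\big((j-1)^2+1\big)
      =\frac{t^3}{3}-\frac{3t^2}{2}+\frac{25t}{6}-3 .
\]
The first expression shows that $B$ is increasing and that $B(t)\geq2t-2$.

If~\eqref{eq:sys} has a positive solution, then one term of $g$ differs in sign
from the other two. Dividing by its opposite, we may take $g=m_1+m_2-1$, where
$m_1$ and $m_2$ are non-constant monomials with positive coefficients.

Suppose that the exponent vectors of $m_1$ and $m_2$ are proportional. In suitable
monomial coordinates $(x,y)$ on the positive quadrant, $g$ then depends on $x$
alone. By Descartes' rule, which holds for real exponents~\cite[Part~V]{PS76},
$g$ has at most two positive roots. For each such root $x_0$, the function
$f(x_0,\cdot)$ either vanishes identically or has at most $t-1$ positive roots.
Both counts include multiplicities, so there are at most $2t-2\leq B(t)$ isolated
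positive solutions.

Otherwise, $x=m_1$ and $y=m_2$ are coordinates on the positive quadrant, in which
$f$ still has $t$ terms and $g=x+y-1$. The positive solutions then correspond,
with their multiplicities, to the roots in $I$ of a function $F$ as
in~\eqref{eq:F}. If $F\equiv0$, none of them is isolated. If not, write $F$ in the
form~\eqref{eq:F} with as few terms as possible, so that these terms are linearly
independent. Since $B$ is increasing and a single term has no root, it suffices to
prove $Z(F)\leq B(t)$ when $t\geq2$ and the terms $f_i:=c_ix^{k_i}(1-x)^{l_i}$ are
linearly independent.

Set $W_0:=1$ and, for $1\leq j\leq t$,
\[
 W_j:=W(f_1,\ldots,f_j),\qquad R_j:=W(f_1,\ldots,f_{j-1},F).
\]
Thus $R_1=F$. The Wronskian of linearly independent analytic functions on an
interval is not identically zero~\cite{B00}, and this applies to every $W_j$ and
$R_j$. By induction on $m$, the quotient $x^m(1-x)^mf_i^{(m)}/f_i$ is a polynomial
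of degree at most $m$. Taking common factors out of rows and columns, we find that
the Wronskian of any $j$ of the $f_i$ has the form
\begin{equation}\label{eq:shape}
 x^{k}(1-x)^{l}\,T(x),\qquad k,l\in\R,\quad T\in\R[x]\setminus\{0\},\quad
 \deg T\leq\binom j2 .
\end{equation}
In particular $Z(W_j)\leq\binom j2$. Moreover,
\[
 R_{t-1}=W(f_1,\ldots,f_{t-2},f_{t-1})+W(f_1,\ldots,f_{t-2},f_t)
\]
is a sum of two functions~\eqref{eq:shape} with $j=t-1$. We divide it by the
factor $x^k(1-x)^l$ of the second one and apply Theorem~\ref{th:two}, which gives
\begin{equation}\label{eq:last}
 Z(R_{t-1})\leq(t-1)(t-2)+2 .
\end{equation}

\begin{lemma}[\cite{VP75}]\label{lem:rolle}
For $1\leq j\leq t-1$, we have $Z(R_j)\leq Z(R_{j+1})+Z(W_j)+Z(W_{j-1})+1$.
\end{lemma}

\begin{proof}
The linear differential operators
\[
 h\longmapsto W\big(W_j,\,W(f_1,\ldots,f_{j-1},h)\big)
 \qquad\text{and}\qquad
 h\longmapsto W_{j-1}\,W(f_1,\ldots,f_j,h)
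\]
both have order $j$ and leading coefficient $W_{j-1}W_j$, and both annihilate
$f_1,\ldots,f_j$. Their difference has order less than $j$ and annihilates these
$j$ functions, so it is zero because $W_j\not\equiv0$. For $h=F$, we obtain
\[
 W_jR_j'-W_j'R_j=W_{j-1}R_{j+1}.
\]
The roots of $W_j$ divide $I$ into at most $Z(W_j)+1$ open intervals. On each of
them, Rolle's theorem for $R_j/W_j$ shows that $R_j$ has at most one more root
than $W_{j-1}R_{j+1}$. At a root of $W_j$, the left-hand side above vanishes to at
least the same order as $R_j$. Adding these contributions proves the lemma.
\end{proof}

Since $\binom j2+\binom{j-1}2=(j-1)^2$, Lemma~\ref{lem:rolle} yields
$Z(R_j)\leq Z(R_{j+1})+(j-1)^2+1$. Summing over $j=1,\ldots,t-2$ and
using~\eqref{eq:last}, we get $Z(F)\leq B(t)$. \qed

\section{Root loci}\label{sec:loci}

Let $K:=\RP^1\setminus I$ be the closed arc that goes from $1$ to $0$ through
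$\infty$. The slit plane $D:=\CP^1\setminus K$ is the union of $I$ and the two
open half-planes. We use the letter $H$ for either half-plane, and take closures
in $\CP^1$, so that $\overline H$ is a closed disc with boundary $\RP^1$.

Let $P,Q\in\R[x]$ be non-zero and coprime, and let $\alpha,\beta\in\R$. With the
principal determination of the powers,
\[
 \phi(z):=z^\alpha(1-z)^\beta\,\frac{P(z)}{Q(z)}
\]
is meromorphic on $D$. Throughout this section we assume that it is not constant.
As in~\cite{EHT24}, we speak of \emph{special} points; here they are $0$, $1$,
$\infty$ and the complex roots of $PQ$.

Near a point $a\in\RP^1$, the restriction of $\phi$ to $H$ is a real power of
$z-a$ (of $1/z$ if $a=\infty$) times a function that is holomorphic and non-zero
at $a$. The exponent is zero unless $a$ is special. Hence this restriction extends
to a continuous map $\overline H\to\CP^1$, which takes the values $0$ and $\infty$
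at special points only. Its finite values on $\RP^1$ lie on the lines $\R$,
$e^{\pm i\pi\alpha}\R$ and $e^{\pm i\pi\beta}\R$. Furthermore, $\phi$ has finitely
many critical points, because $\phi'/\phi$ is a non-zero rational function.
Therefore, for every sufficiently small $\eps>0$, the pair of open rays
\[
 L:=\{re^{i\eps}\mid r>0\}\cup\{re^{-i\eps}\mid r>0\}
\]
contains no critical value of $\phi$, and no value taken on $\RP^1$ by either of
the two extensions. We consider only such $\eps$. We call
$\Gamma:=\phi^{-1}(L)\subset D$ the \emph{root locus}, and its connected
components the \emph{branches}. As $\Gamma$ avoids $\RP^1$, each branch lies in
one half-plane.

\begin{lemma}\label{lem:branches}
There are finitely many branches, and $|\phi|$ maps each of them homeomorphically
onto $\oo{0,\infty}$. A branch converges to a special point as $|\phi|\to0$, and
to a different one as $|\phi|\to\infty$; we call these its \emph{ends}. A root of
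$PQ$ in $D$ of multiplicity $k$ is an end of at most $2k$ branches.
\end{lemma}

\begin{proof}
The map $\phi:\Gamma\to L$ is a local homeomorphism, since $L$ contains no critical
value. It is proper, since the inverse image in $\overline H$ of a compact subset
of $L$ is compact and avoids $\RP^1$. So it is a finite covering. A covering of a
ray is trivial, which proves the first claim.

The accumulation points of a branch in $\overline H$ as $|\phi|\to0$ form a
decreasing intersection of non-empty compact connected sets. This set is thus
non-empty and connected. The extension of $\phi$ vanishes on it, so it consists of
special points, and is therefore a single point. The same holds as
$|\phi|\to\infty$. The two ends differ because the extension takes the value $0$
at one and $\infty$ at the other.

Finally, at a root of $PQ$ in $D$ of multiplicity $k$, there is a local coordinate
$\zeta$ with $\phi=\zeta^{k}$ or $\phi=\zeta^{-k}$. In this coordinate, $\Gamma$
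consists of $2k$ radii.
\end{proof}

\subsection{Visible branches}

The total number of branches cannot be bounded in terms of $\deg P$ and $\deg Q$.
For instance, $\phi=(8z(1-z))^n$ has $4n$ branches when $n$ is a positive integer.
We count only those that are not screened from $I$ by others.

\begin{definition}
Let $\Omega$ be the connected component of $D\setminus\Gamma$ that contains $I$.
A branch is \emph{visible} if it meets $\overline\Omega$.
\end{definition}

\begin{lemma}\label{lem:lower}
Let $x_1,\ldots,x_s\in I$ be distinct roots of $\phi-1$ whose multiplicities add
up to $N$. If $\eps$ is small enough, then at least $2N$ branches are visible.
\end{lemma}

\begin{proof}
Let $x_j$ have multiplicity $\mu$. Then $-i\log\phi$ vanishes to order $\mu$ at
$x_j$, so $\phi=\exp(i\zeta^\mu)$ for a local coordinate $\zeta$ centred at $x_j$.
On the disc $|\zeta|^\mu<\eps$ we have $|\arg\phi|<\eps$. This disc therefore
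avoids $\Gamma$, and since it contains $x_j$, it lies in $\Omega$. On its boundary
are the $2\mu$ points where $\zeta^\mu=\pm\eps$, and at these points
$\phi=e^{\pm i\eps}$.

For small $\eps$, the closed discs around $x_1,\ldots,x_s$ are disjoint. We thus
have $2N$ points of $\Gamma\cap\overline\Omega$ at which $|\phi|=1$. By
Lemma~\ref{lem:branches}, no two of them belong to the same branch.
\end{proof}

\section{Proof of Theorem~\ref{th:two}}\label{sec:count}

Dividing $P$ and $Q$ by a common factor of degree $e$ removes at most $e$ roots of
$x^\alpha(1-x)^\beta P-Q$, and lowers the claimed bound by $2e$. So we may take
$P$ and $Q$ coprime. If $\phi$ is constant, then our function is a non-zero
constant multiple of $Q$, and the bound is clear. Otherwise we are in the setting
of~\S\ref{sec:loci}. By coprimality, the roots of $x^\alpha(1-x)^\beta P-Q$ in $I$
are those of $\phi-1$, with the same multiplicities.

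Call a branch a \emph{chord} if both of its ends belong to $K$. We use the Jordan
curve theorem in the following form~\cite[Chapter~V]{N51}. Suppose that a simple
arc in a closed disc meets the boundary circle exactly at its two distinct
endpoints. Then it divides the open disc into two domains, each bounded by the arc
and by one of the two arcs of the circle with the same endpoints.

\begin{proposition}\label{prp:chords}
If $K$ contains $\sigma$ special points, then each half-plane $H$ contains at most
$\sigma-1$ visible chords.
\end{proposition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
 \filldraw[fill=gray!20] (-1,0) arc (0:180:1.6);
 \filldraw[fill=gray!20] (3.6,0) arc (0:180:1.3);
 \draw[dashed] (-2.6,0) arc (0:180:0.8);
 \draw (-5,0)--(4.5,0);
 \draw[line width=2pt] (-1,0)--(1,0);
 \foreach \x in {-4.2,-2.6,-1,1,3.6} {\fill (\x,0) circle (2pt);}
 \node[below] at (-1,0) {$0$};
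 \node[below] at (1,0) {$1$};
 \node[below] at (0,0) {$I$};
 \node[below] at (-2.6,-0.05) {$K_\gamma$};
 \node[below] at (2.3,-0.05) {$K_{\gamma'}$};
 \node at (0,0.9) {$\Omega$};
 \node at (-2,0.7) {$U_\gamma$};
 \node at (2.3,0.55) {$U_{\gamma'}$};
 \node[above] at (-2.6,1.6) {$\gamma$};
 \node[above] at (2.3,1.3) {$\gamma'$};
\end{tikzpicture}
\caption{Two visible chords, and a dashed one that is not visible. The dots are
special points.}\label{fig:chords}
\end{figure}

\begin{proof}
For a chord $\gamma\subset H$, let $K_\gamma$ be the open subarc of $K$ between its
ends, and let $U_\gamma\subset H$ be the domain bounded by
$\overline\gamma\cup K_\gamma$ (see Figure~\ref{fig:chords}). The connected set
$\Omega$ avoids $\partial U_\gamma\subset\Gamma\cup K$, and it contains $I$, which
is outside $U_\gamma$. Hence $\Omega$ is disjoint from the open set $U_\gamma$,
and so is $\overline\Omega$.

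Now let $\gamma\neq\gamma'$ be visible chords in $H$. The chord $\gamma'$ is
connected, avoids $\partial U_\gamma$, and has a point in $\overline\Omega$, so it
is disjoint from $U_\gamma$. By symmetry, $\gamma$ is disjoint from $U_{\gamma'}$.
Thus neither of the domains $U_\gamma$, $U_{\gamma'}$ meets the boundary of the
other. As they are connected and distinct, they are disjoint. It follows that
$K_\gamma\cap K_{\gamma'}=\emptyset$, because the points of $H$ close to a common
point of these arcs would lie in both domains.

The special points, which include the endpoints $0$ and $1$ of $K$, divide $K$ into
$\sigma-1$ open arcs. Every $K_\gamma$ contains at least one of them, and the
proposition follows.
\end{proof}

To conclude, let $d$ be the number of roots of $PQ$ in $D$, counted with
multiplicity. The special points of $K$ are $0$, $1$, $\infty$ and the remaining
roots of $PQ$, so
\[
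 \sigma\leq3+\deg P+\deg Q-d .
\]
A branch that is not a chord has an end at a root of $PQ$ in $D$, and by
Lemma~\ref{lem:branches} there are at most $2d$ such branches. By
Proposition~\ref{prp:chords}, there are at most $2(\sigma-1)$ visible chords. Take
any finite set of roots of $\phi-1$ in $I$, of total multiplicity $N$, and choose
$\eps$ as in Lemma~\ref{lem:lower}. Then
\[
 2N\;\leq\;\#\{\text{visible branches}\}\;\leq\;2d+2(\sigma-1)
 \;\leq\;2\,(\deg P+\deg Q+2).
\]
This proves Theorem~\ref{th:two}, and with it Theorem~\ref{th:system}. \qed

\begin{thebibliography}{99}

\bibitem{BS07}
F.~Bihan and F.~Sottile.
\newblock New fewnomial upper bounds from Gale dual polynomial systems.
\newblock {\em Mosc. Math. J.}, 7(3):387--407, 2007.

\bibitem{B00}
M.~B\^ocher.
\newblock The theory of linear dependence.
\newblock {\em Ann. of Math. (2)}, 2:81--96, 1900/01.

\bibitem{EH15}
B.~El~Hilany.
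\newblock Counting positive intersection points of a trinomial and a $T$-nomial
curves via Grothendieck's dessin d'enfant.
\newblock arXiv:1512.05688, 2015.

\bibitem{EHT24}
B.~El~Hilany and S.~Tavenas.
\newblock Improved fewnomial upper bounds from Wronskians and dessins d'enfant.
\newblock arXiv:2409.01651, 2024.

\bibitem{E50}
W.~R. Evans.
\newblock Control system synthesis by root locus method.
\newblock {\em Trans. AIEE}, 69:66--69, 1950.

\bibitem{GI03}
L.~Gavrilov and I.~D. Iliev.
\newblock Two-dimensional Fuchsian systems and the Chebyshev property.
\newblock {\em J. Differential Equations}, 191:105--120, 2003.

\bibitem{H02}
B.~Haas.
\newblock A simple counterexample to Kouchnirenko's conjecture.
\newblock {\em Beitr\"age Algebra Geom.}, 43(1):1--8, 2002.

\bibitem{Kh91}
A.~G. Khovanskii.
\newblock {\em Fewnomials}.
\newblock Transl. Math. Monogr. 88, American Mathematical Society, 1991.

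\bibitem{KPT15}
P.~Koiran, N.~Portier, and S.~Tavenas.
\newblock A Wronskian approach to the real $\tau$-conjecture.
\newblock {\em J. Symbolic Comput.}, 68:195--214, 2015.

\bibitem{LRW03}
T.-Y. Li, J.~M. Rojas, and X.~Wang.
\newblock Counting real connected components of trinomial curve intersections and
$m$-nomial hypersurfaces.
\newblock {\em Discrete Comput. Geom.}, 30(3):379--414, 2003.

\bibitem{M26}
J.~Mousseau.
\newblock Intersection multiplicity of a sparse curve and a trinomial curve.
\newblock arXiv:2610.35037, 2026.

\bibitem{MR23}
S.~M\"uller and G.~Regensburger.
\newblock Parametrized systems of generalized polynomial equations: first
applications to fewnomials.
\newblock arXiv:2304.05273, 2023.

\bibitem{N51}
M.~H.~A. Newman.
\newblock {\em Elements of the Topology of Plane Sets of Points}.
\newblock Cambridge University Press, second edition, 1951.

\bibitem{PS76}
G.~P\'olya and G.~Szeg\H{o}.
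\newblock {\em Problems and Theorems in Analysis}, volume~II.
\newblock Springer, 1976.

\bibitem{S11}
F.~Sottile.
\newblock {\em Real Solutions to Equations from Geometry}.
\newblock Univ. Lecture Ser. 57, American Mathematical Society, 2011.

\bibitem{VP75}
M.~Voorhoeve and A.~J. van~der Poorten.
\newblock Wronskian determinants and the zeros of certain functions.
\newblock {\em Indag. Math. (Proc.)}, 78(5):417--424, 1975.

\bibitem{WW26}
M.~Wang and J.~Wang.
\newblock Positive roots of fewnomial systems: unified lower and upper bounds, and
a sharp bivariate five-monomial bound.
\newblock arXiv:2612.11382, 2026.

\end{thebibliography}

\end{document}
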